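\documentclass[a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[top=2cm, bottom=2cm, left=2.5cm, right=2.5cm]{geometry}
\usepackage{enumerate}
\usepackage{amsmath,amsthm,amssymb,dsfont,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theo}{Theorem}[section]
\newtheorem{de}[theo]{Definition}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{ex}[theo]{Example}
\numberwithin{equation}{section}

\newcommand{\A}{\mathscr{A}}
\newcommand{\C}{\mathscr{C}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\qd}{\mathfrak{d}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ls}{\leqslant}
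\newcommand{\gs}{\geqslant}
\newcommand{\pre}{\preccurlyeq}
\newcommand{\ind}[1]{\mathds{1}_{#1}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{\textbf{A short proof of the Hölder bounds for set-indexed Lévy integrals}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a purely Poissonian set-indexed Lévy process and $f$ a deterministic function. Hannebicque and Herbin bounded the pointwise Hölder exponent of $Y_A=\int_Af\,\dd X$ from above and from below, in terms of the Blumenthal-Getoor exponent $\beta$ of $X$ and the local size of $f$. We give a short proof of their theorem, under the same hypotheses, from Mecke's formula and Doob's inequality. The upper bound is obtained by adding one point to the underlying Poisson measure. The lower bound comes from one moment inequality that serves for every $\beta$. The same proof covers the localized exponent, and it determines the exponent in an example where the original bounds differ.
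\end{abstract}

\tableofcontents

\bigskip

The local regularity of a Lévy process without Gaussian part is dictated by its small jumps. Blumenthal and Getoor \cite{BG} showed that, once the drift is removed, the Hölder exponent at a fixed time is almost surely $1/\beta$, where $\beta\in[0,2]$ measures the singularity of the Lévy measure at the origin. Pruitt \cite{Pruitt} refined this result, and Jaffard \cite{Jaffard} and Balança \cite{Balanca} described the regularity at all times simultaneously.

\medskip

Hannebicque and Herbin \cite{HH} asked how this exponent changes when a deterministic function $f$ is integrated against the process. They work with the set-indexed Lévy processes of Herbin and Merzbach \cite{HM}, in a framework going back to Ivanoff and Merzbach \cite{IM} that includes multiparameter processes. Their main results, Theorems 4.3 and 4.16 of \cite{HH}, bound two pointwise exponents of
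\[ Y_A~=~\int_A f\,\dd X. \]
Both are contained in Theorem \ref{theo:main} below, and the purpose of this article is to prove them simply.

\medskip

In \cite{HH}, the upper bound is obtained by reading individual jumps off a sample path. This requires a theory of pointwise jumps, a proof that the jumps are in a `generic configuration' so that increments can isolate them, and a covering argument. We never isolate a jump. Adding one large point to the Poisson measure destroys a Hölder estimate, whatever the other points are, and an event that is destroyed by every point of a set of infinite intensity has probability zero.

For the lower bound, \cite{HH} uses orthosubmartingales and the Orlicz space estimates of Rajput and Rosiński \cite{RR} when $\beta\gs1$, and exponential moments of a truncated auxiliary process when $\beta<1$. We keep the outline of the first case, namely an $L^\gamma$ maximal inequality obtained through an order embedding in $\N^p$. Stated for Poisson integrals, this inequality has a short direct proof and covers both cases. Finally, the second exponent, for which \cite{HH} sketches a separate argument, is treated together with the first.

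\medskip

The tools have classical sources. That large jumps limit regularity is the idea behind \cite{Jaffard}. That path properties of an infinitely divisible process constrain its Lévy measure is a principle of Rosiński \cite{Ros89,Ros18}, and \cite{Ros18} also studies the effect of adding one point. Lemma \ref{lem:point} is a Poisson form of the familiar fact that a set of positive measure in $\{0,1\}^\N$ contains two sequences differing in exactly one place. The moment bound \eqref{eq:moment} is the Poisson analogue of the inequality of von Bahr and Esseen \cite{vBE} and a special case of the $p$-Poincaré inequality (see Trauthwein \cite{Trau}). The iteration of Doob's inequality is due to Wichura \cite{Wichura} and Cairoli \cite{Cairoli}. Everything we need from these works is proved below, and no lemma of \cite{HH} is used. Numbering and comparisons refer to the 2020 preprint \cite{HH}; we have not consulted its later versions or the thesis \cite{Thesis}.

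\medskip

Section \ref{sec:framework} lists the hypotheses. In Section \ref{sec:integral}, we prove the maximal inequality and use it to construct $Y$. In Section \ref{sec:criteria}, we put the two exponents in a common form. Section \ref{sec:regularity} contains the theorem, its proof and an application.

\medskip

Notations: the probability space is complete, $\subset$ denotes strict inclusion, and $\pre$ is the componentwise order on $\N^p$. Estimates written with $\bigO$ hold as $\rho\to0^+$ unless another variable is indicated. A function on $\T$ is also regarded as a function on $\T\times\R^*$.

\section{Set-indexed framework}\label{sec:framework}

This section only recalls the part of the setting of \cite{HH} that we use.

\subsection{Indexing collection}

The \emph{indexing collection} $\A$ is a class of subsets of a set $\T$ that contains $\varnothing$ and is closed under countable intersections. We give $\T$ the $\sigma$-algebra generated by $\A$.
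\begin{enumerate}[$\diamond$]
\item (Separability from above). There is an increasing sequence of finite subcollections $\A_n\ni\varnothing$, closed under intersections, whose members together cover $\T$.\footnote{The covering property is automatic unless $\T\in\A$, and it is in force throughout \cite{HH}.} For $A\in\A$, the smallest member $A^{(n)}$ of $\A_n\cup\{\T\}$ containing $A$ decreases to $A$.
\item (Tips). Each $s\in\T$ lies in a smallest member $A(s)$ of $\A$, and $s\mapsto A(s)$ is a bijection from $\T$ onto $\A\setminus\{\varnothing\}$. The point $s$ is the \emph{tip} of $A(s)$.
\end{enumerate}
Thus $A^{(n)}\in\A_n$ for large $n$. We write $A_n(s)=A(s)^{(n)}$ and $\A_\infty=\bigcup_n\A_n$.

An \emph{increment set} is a set $C=U_0\setminus(U_1\cup\dots\cup U_k)$ with $U_i\in\A$. The representation is \emph{extremal} if $U_1,\dots,U_k$ are pairwise incomparable subsets of $U_0$. (The SHAPE axiom of \cite{HH} makes it unique and plays no other role here.) The class of increment sets that can be written with $k=p$ is denoted by $\C_{p-1}$. The \emph{left neighborhoods} of order $n$ are the sets
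\[ U_0\setminus\bigcup_{U\in\A_n:\,U\subset U_0}U,\qquad U_0\in\A_n. \]
For large $n$, the one with $U_0=A_n(s)$ contains $s$ and is denoted by $C_n(s)$.

\subsection{Metric and dimension}

A pseudo-metric $d_\A$ is given on $\A$. It induces $d_\T(s,t)=d_\A(A(s),A(t))$ on $\T$. For $A\in\A$ and an increment set $C$ in extremal representation, $d_\C(A,C)=\max_{0\ls i\ls k}d_\A(A,U_i)$. The following properties are assumed.
\begin{enumerate}[$\diamond$]
\item (Outer continuity). If $U_n$ decreases to $U$ in $\A$, then $d_\A(U_n,U)\to0$.
\item (Shrinking mesh). The largest $d_\T$-diameter $\delta_n$ of a left neighborhood of order $n$ tends to $0$.
\item (Midpoints). For $U\subseteq U'$ in $\A$, some $U''\in\A$ satisfies $U\subseteq U''\subseteq U'$ and $d_\A(U,U'')=d_\A(U'',U')=d_\A(U,U')/2$.
\item (Finite dimension $p\gs1$). All left neighborhoods belong to $\C_{p-1}$, and for each $n$ there is a map $\varphi:\A_n\to\N^p$ such that $U\subseteq U'\Leftrightarrow\varphi(U)\pre\varphi(U')$.
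\end{enumerate}

\section{Integration with respect to a set-indexed Lévy process}\label{sec:integral}

Let $m$ be a measure on $\T$ that is finite on $\A$, and $\nu$ a Lévy measure on $\R^*=\R\setminus\{0\}$. The jumps of $X$ form a Poisson random measure $\Pi$ on $\T\times\R^*$ with $\sigma$-finite intensity $\mu=m\otimes\nu$. We view $\Pi$ as a random \emph{configuration}, that is, a measure with values in $\N\cup\{\infty\}$. Configurations carry the $\sigma$-algebra generated by the maps $\pi\mapsto\pi(B)$.

We use two standard results. The first is Mecke's formula \cite[Theorem 4.1]{LP}:
\begin{equation}\label{eq:mecke}
\E\int H(z,\Pi)\,\Pi(\dd z)~=~\int\E\big[H(z,\Pi+\delta_z)\big]\,\mu(\dd z)
\end{equation}
for measurable $H\gs0$, and hence for signed $H$ when the left-hand side is finite for $|H|$. The second is Doob's inequality: $\|\max_{u\ls k}Z_u\|_\gamma\ls\frac{\gamma}{\gamma-1}\|Z_k\|_\gamma$ for a non-negative submartingale $Z$ and $\gamma>1$.

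\subsection{A maximal inequality}

Set $\chi=0$ if $\int_{|x|\ls1}|x|\,\nu(\dd x)<\infty$ and $\chi=1$ otherwise. The \emph{Blumenthal-Getoor exponent} is
\[ \beta~=~\inf\Big\{\gamma>0:\int_{|x|\ls1}|x|^\gamma\,\nu(\dd x)<\infty\Big\}. \]
Call $\gamma$ \emph{admissible} if this integral is finite and $\gamma\in(\chi,\chi+1]$. Since $\chi\ls\beta\ls\chi+1$ and $\chi+1$ is admissible, the infimum of the admissible numbers is $\beta$.

For $h\in L^1(\mu)\cap L^2(\mu)$, let
\[ I(h)~=~\int h\,\dd\Pi-\chi\int h\,\dd\mu\qquad\text{and}\qquad I^*(h)~=~\sup_{A\in\A}|I(h\ind{A})|. \]
Almost surely $\int|h|\,\dd\Pi<\infty$. Dominated convergence along $A^{(n)}$ then shows that the supremum may be restricted to the countable class $\A_\infty$.

\begin{lem}[Maximal inequality]\label{lem:max}
For admissible $\gamma$, there is a constant $\kappa=\kappa(p,\gamma)$ such that
\[ \forall h\in L^1(\mu)\cap L^2(\mu),\quad\E\big[I^*(h)^\gamma\big]~\ls~\kappa\int|h|^\gamma\,\dd\mu. \]
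\end{lem}

\begin{proof}
If $\chi=0$, then $\gamma\ls1$ and $I^*(h)^\gamma\ls\int|h|^\gamma\,\dd\Pi$, so it suffices to take expectations.

Let $\chi=1$, so that $1<\gamma\ls2$. The function $\phi(y)=\sgn(y)|y|^{\gamma-1}$ satisfies $|\phi(y+u)-\phi(y)|\ls2|u|^{\gamma-1}$. Adding a point $z$ to $\Pi$ adds $h(z)$ to $I(h)$. As $\int|h|\,\dd\Pi$ and $\phi(I(h))$ are square integrable, \eqref{eq:mecke} gives
\begin{equation}\label{eq:moment}
\E|I(h)|^\gamma=\E\big[I(h)\phi(I(h))\big]=\int h(z)\,\E\big[\phi(I(h)+h(z))-\phi(I(h))\big]\,\mu(\dd z)~\ls~2\int|h|^\gamma\,\dd\mu.
\end{equation}

Fix $n$, let $\T_n$ be the union of the members of $\A_n$, and let $\varphi:\A_n\to\{0,\dots,k\}^p$ be an order embedding. For $i,j\in\{0,\dots,k\}^p$, put
\[ \xi_i=I\big(h\ind{\{s\in\T_n:\,\varphi(A_n(s))=i\}}\big)\qquad\text{and}\qquad S_j=\sum_{i\pre j}\xi_i. \]
The $\xi_i$ are independent and centered. For $s\in\T_n$ and $A\in\A_n$, we have $s\in A$ if and only if $\varphi(A_n(s))\pre\varphi(A)$. Hence $I(h\ind{A})=S_{\varphi(A)}$.

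For $0\ls l\ls p$, let $M_l$ be the maximum of $|S_j|$ over all $j$ with $j_{l+1}=\dots=j_p=k$. For $l\gs1$, the process
\[ u~\longmapsto~\max_{j_1,\dots,j_{l-1}}\big|S_{(j_1,\dots,j_{l-1},u,k,\dots,k)}\big| \]
is a submartingale in the filtration $\sigma(\xi_i:i_l\ls u)$, being a maximum of moduli of martingales. Its maximum is $M_l$ and its last value is $M_{l-1}$. Applying Doob's inequality $p$ times, and then \eqref{eq:moment} to $M_0=|I(h\ind{\T_n})|$, we obtain
\[ \E\max_{A\in\A_n}|I(h\ind{A})|^\gamma~\ls~\E\big[M_p^\gamma\big]~\ls~2\Big(\frac{\gamma}{\gamma-1}\Big)^{p\gamma}\int|h|^\gamma\,\dd\mu. \]
Let $n\to\infty$ and use monotone convergence.
\end{proof}

\subsection{Construction of the integral}

Let $f:\T\to\R$ be measurable, with $f\ind{A}\in L^2(m)$ for all $A\in\A$. The integrability hypothesis of \cite{HH} implies this unless $\nu=0$, in which case $Y=0$. For $\eps\in(0,1]$ and a linear combination $g$ of indicators of members of $\A$, set
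\begin{equation}\label{eq:Yeps}
Y^\eps(g)~=~\int_{|x|\gs\eps}g(s)f(s)x\,\Pi(\dd s,\dd x)-\chi\int_{\eps\ls|x|\ls1}g(s)f(s)x\,\mu(\dd s,\dd x).
\end{equation}
The purely Poissonian, driftless process studied in \cite[Section 4]{HH} is $Y_A=\lim_{\eps\to0^+}Y^\eps(\ind{A})$. We only need the limit along one sequence, and Lemma \ref{lem:max} provides it.

Indeed, take an admissible $\gamma$ and $\eps_k$ decreasing to $0$ with $\int_{|x|<\eps_k}|x|^\gamma\,\nu(\dd x)\ls4^{-k}$. For $U\in\A_\infty$, the lemma applied to $h(s,x)=f(s)x\ind{U}(s)\ind{\eps_{k+1}\ls|x|<\eps_k}$ and Markov's inequality give
\[ \PP\Big(\sup_{A\in\A:\,A\subseteq U}\big|Y^{\eps_{k+1}}(\ind{A})-Y^{\eps_k}(\ind{A})\big|>2^{-k/\gamma}\Big)~\ls~\kappa\,2^{-k}\int_U|f|^\gamma\,\dd m. \]
By the Borel-Cantelli lemma, almost surely $Y(g)=\lim_kY^{\eps_k}(g)$ exists for all $g$ at once. In the notation of \cite{HH}, $Y_A=Y(\ind{A})$ and $\Delta Y_C=Y(\ind{C})$.

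\section{Regularity criteria}\label{sec:criteria}

Fix $A\in\A$. The two exponents of \cite{HH}, the first of which comes from Herbin and Richard \cite{HR}, are built in the same way from a family $\G$ of increments $g$, each having a size $\ell(g)$:
\begin{equation}\label{eq:exponent}
\alpha^*=\sup\big\{\eta\gs0:\omega(\rho)=\bigO(\rho^\eta)\big\}\qquad\text{where}\qquad\omega(\rho)=\sup_{g\in\G:\,\ell(g)<\rho}|Y(g)|
\end{equation}
and $\sup\varnothing=0$. Each comes with a function $r:\T\to\R_+$ that measures how far a point is from $A$.

\begin{de}[The two exponents]\label{de:cases}\
\begin{enumerate}[$\diamond$]
\item The \emph{Hölder exponent} $\alpha^*=\alpha_Y(A)$ corresponds to $g=\ind{A}-\ind{A'}$ for $A'\in\A$, with
\[ \ell(g)=d_\A(A,A'),\qquad r(s)=\qd(s,A)=\inf\{d_\A(A,A'):s\in A\triangle A'\}. \]
\item For $A=A(t)$, the \emph{$d_\T$-localized exponent} $\alpha^*=\alpha_{Y,d_\T}(A)$ corresponds to $g=\ind{C}$ for non-empty $C\in\C_{p-1}$, with
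\[ \ell(g)=\max\{d_\C(A,C),\diam(C)\},\qquad r(s)=d_\T(s,t). \]
\end{enumerate}
In both cases, we write $V(\rho)=\{s\in\T:r(s)<\rho\}$. This is the vicinity $\V(A,\rho)$ of \cite{HH} in the first case and the ball $B_\T(t,\rho)$ in the second.
\end{de}

The next lemma says that small increments see only points near $A$, and that countably many of them see all such points.

\begin{lem}[Increments and vicinities]\label{lem:geometry}
In both cases, $r$ is measurable and the following properties hold.
\begin{enumerate}[(i)]
\item Each $g\in\G$ is a sum of at most $2^p$ terms $\pm\ind{U}$ with $U\in\A$. If $\ell(g)<\rho$, then $g$ vanishes outside $V(2\rho)$.
\item There is a countable family $\G_0\subseteq\G$ such that, whenever $r(s)<\rho$, some $g\in\G_0$ has $\ell(g)<\rho$ and $|g(s)|=1$.
\end{enumerate}
\end{lem}

\begin{proof}
\emph{Hölder exponent.} Property (i) is immediate. If $s\in A\triangle A'$ and $d_\A(A,A')<\rho$, the same is true of $A'^{(n)}$ for large $n$, by separability and outer continuity. So (ii) holds with $\G_0=\{\ind{A}-\ind{A'}:A'\in\A_\infty\}$. In particular, $V(\rho)$ is a countable union of sets $A\triangle A'$, so $r$ is measurable.

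\emph{Localized exponent.} The function $r(s)=\lim_nd_\A(A_n(s),A)$ is measurable. Expanding $\ind{C}=\ind{U_0}\prod_{i=1}^p(1-\ind{U_i})$ gives the first part of (i). A non-empty $C$ contains the tip of $U_0$. Hence $r\ls\diam(C)+d_\C(A,C)$ on $C$, which gives the second part.

For (ii), let $\G_0$ consist of the indicators of the non-empty left neighborhoods. The extremal representation of $C_n(s)$ is made of $U_0=A_n(s)$ and of maximal proper subsets $U_i$ of $U_0$ in $\A_n$. If $d_\A(U_i,U_0)>0$, a midpoint $U''$ of $U_i$ and $U_0$ strictly contains $U_i$. By maximality, no proper subset of $U_0$ in $\A_n$ contains $U''$, so the tip of $U''$ lies in $C_n(s)$. Thus $d_\A(U_i,U_0)=2d_\A(U'',U_0)\ls2\delta_n$, and
\[ \ell(\ind{C_n(s)})~\ls~d_\A(A,A_n(s))+2\delta_n~\longrightarrow~r(s)\quad\text{as}\quad n\to\infty.\qedhere \]
\end{proof}

\section{Regularity of the process $Y$}\label{sec:regularity}

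\subsection{Hölder and $d_\T$-localized regularity}

In either case of Definition \ref{de:cases}, define for $\alpha\gs0$ and $\rho>0$
\begin{align*}
L_\alpha(\rho)&=\big\{s\in V(\rho):|f(s)|>r(s)^\alpha\big\},\\
\overline R&=\Big\{(\alpha,q)\in\R_+^2:\liminf_{\rho\to0^+}\rho^{-q}\,m(L_\alpha(\rho))>0\Big\},\\
\underline R&=\Big\{(\alpha,q,q')\in\R_+^3:m(L_\alpha(\rho))=\bigO(\rho^q)\text{ and }m\big(V(\rho)\setminus L_\alpha(\rho)\big)=\bigO(\rho^{q'})\Big\}.
\end{align*}
These are the sets $\overline R_f(A),\underline R_f(A)$ of \cite{HH} in the first case, and $\overline R'_f(A),\underline R'_f(A)$ in the second.

\begin{theo}[Hannebicque and Herbin]\label{theo:main}
Let $\alpha^*$ be $\alpha_Y(A)$ or $\alpha_{Y,d_\T}(A)$. If $f$ is bounded on $V(\rho_0)$ for some $\rho_0>0$, then almost surely
\[ \sup_{(\alpha,q,q')\in\underline R}\min\Big\{\frac q\beta,\frac{q'}\beta+\alpha\Big\}~\ls~\alpha^*~\ls~\inf_{(\alpha,q)\in\overline R}\Big\{\frac q\beta+\alpha\Big\}. \]
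\end{theo}

Here $\inf\varnothing=1/0=+\infty$. The quotient $0/0$, which \cite{HH} leaves undefined, is read as $0$ on the left and as $+\infty$ on the right. Both bounds are deterministic and can be approached along sequences, so it suffices to treat one element of $\overline R$ or $\underline R$ at a time.

\paragraph{Proof of the upper bound}

\begin{lem}[Adding one point]\label{lem:point}
Let $K$ be a measurable set of configurations and $D\subseteq\T\times\R^*$ a measurable set with $\mu(D)=\infty$. If $\pi+\delta_z\notin K$ for all $\pi\in K$ and $z\in D$, then $\PP(\Pi\in K)=0$.
\end{lem}

\begin{proof}
Let $F$ be a measurable set of configurations that depends only on their restriction to a set $E$ with $\mu(E)<\infty$. Take $B\subseteq D\setminus E$ with $0<\mu(B)<\infty$. For $z\in B$, the event $\Pi+\delta_z\in K\cap F$ implies $\Pi\in F\setminus K$. So \eqref{eq:mecke} gives
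\[ \E\Big[\frac{\Pi(B)}{\mu(B)}\ind{K\cap F}(\Pi)\Big]~=~\frac1{\mu(B)}\int_B\PP(\Pi+\delta_z\in K\cap F)\,\mu(\dd z)~\ls~\PP(\Pi\in F\setminus K). \]
The variable $\Pi(B)/\mu(B)$ has mean $1$ and variance $1/\mu(B)$, and $\mu(B)$ can be taken arbitrarily large. Hence $\PP(\Pi\in K\cap F)\ls\PP(\Pi\in F\setminus K)$, that is,
\[ \PP(\Pi\in K)~\ls~\PP(\Pi\in K\triangle F). \]
Since $\mu$ is $\sigma$-finite, such sets $F$ form an algebra that generates the $\sigma$-algebra of configurations. The right-hand side can therefore be made arbitrarily small.
\end{proof}

We may assume $\beta>0$. Fix $(\alpha,q)\in\overline R$ and $\eta>q/\beta+\alpha$. For an integer $M\gs1$, let $K_M$ be the set of configurations for which $Y(g)=\lim_kY^{\eps_k}(g)$ exists and satisfies
\[ |Y(g)|\ls M\ell(g)^\eta\qquad\text{for all }g\in\G_0\text{ with }\ell(g)<1/M. \]
It is measurable because $\G_0$ is countable. If $\alpha^*>\eta$, then $\Pi\in K_M$ for some $M$. So it is enough to check the hypotheses of Lemma \ref{lem:point} for $K_M$ and
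\[ D_M=\big\{(s,x):r(s)<1/M\text{ and }|f(s)x|>2Mr(s)^\eta\big\}. \]

Let $z=(s,x)\in D_M$. Lemma \ref{lem:geometry}(ii), with $\rho$ slightly larger than $r(s)$, gives $g\in\G_0$ such that
\[ \ell(g)<1/M,\qquad|g(s)|=1,\qquad|f(s)x|>2M\ell(g)^\eta. \]
By \eqref{eq:Yeps}, adding $z$ to a configuration changes $Y(g)$ by $\pm f(s)x$. Hence $\pi$ and $\pi+\delta_z$ cannot both lie in $K_M$.

Next, for $\rho<1/M$ and $y=2M\rho^{\eta-\alpha}$, the set $D_M$ contains $L_\alpha(\rho)\times\{|x|>y\}$. As $(\alpha,q)\in\overline R$, there is $c>0$ such that, for all small $y$,
\[ \mu(D_M)~\gs~c\,y^{\lambda}\,\nu(|x|>y),\qquad\text{where}\quad\lambda=\frac q{\eta-\alpha}<\beta. \]
If $\mu(D_M)$ were finite, then $\nu(|x|>y)=\bigO(y^{-\lambda})$ as $y\to0^+$. The integral $\int_{|x|\ls1}|x|^\gamma\,\nu(\dd x)$ would then converge for all $\gamma>\lambda$, contradicting $\lambda<\beta$. So $\mu(D_M)=\infty$.

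Therefore $\alpha^*\ls\eta$ almost surely. Let $\eta$ decrease to $q/\beta+\alpha$ along a sequence.\qed

\paragraph{Proof of the lower bound}

\begin{prop}[Moment criterion]\label{prop:lower}
Suppose that $f$ is bounded on $V(\rho_0)$ and $m(V(\rho_0))<\infty$ for some $\rho_0>0$. If $\gamma$ is admissible, $\theta>0$ and
\begin{equation}\label{eq:criterion}
\int_{V(\rho)}|f|^\gamma\,\dd m~=~\bigO(\rho^{\gamma\theta}),
\end{equation}
then $\alpha^*\gs\theta$ almost surely.
\end{prop}

\begin{proof}
By \eqref{eq:criterion}, $f=0$ almost everywhere on $\{r=0\}$. Thus, almost surely, $\Pi$ has finitely many points $(s,x)$ in $V(\rho_0)\times\{|x|>1\}$, and each has $f(s)=0$ or $r(s)>0$. For $\rho$ below a positive random threshold, Lemma \ref{lem:geometry}(i) shows that the points with $|x|>1$ contribute to no $Y^{\eps_k}(g)$ with $\ell(g)<\rho$. For these $\rho$ and $g$,
\[ Y^{\eps_k}(g)=I(g\,h_{\rho,k}),\qquad\text{where}\quad h_{\rho,k}(s,x)=f(s)x\,\ind{V(2\rho)}(s)\ind{\eps_k\ls|x|\ls1}. \]
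Using Lemma \ref{lem:geometry}(i) again, we get $\omega(\rho)\ls2^pW(\rho)$ with $W(\rho)=\liminf_kI^*(h_{\rho,k})$. For $2\rho\ls\rho_0$, Fatou's lemma and Lemma \ref{lem:max} give
\[ \E\big[W(\rho)^\gamma\big]~\ls~\kappa\int_{V(2\rho)}|f|^\gamma\,\dd m\int_{|x|\ls1}|x|^\gamma\,\nu(\dd x)~=~\bigO(\rho^{\gamma\theta}). \]
So for $0<\eta<\theta$, the series $\sum_j\big(2^{j\eta}W(2^{-j})\big)^\gamma$, taken over large $j$, has finite expectation. Its terms are almost surely bounded. Since $\omega$ is non-decreasing, $\omega(\rho)=\bigO(\rho^\eta)$ almost surely. Let $\eta$ increase to $\theta$ along a sequence.
\end{proof}

Fix $(\alpha,q,q')\in\underline R$. Then $m(V(\rho))<\infty$ for small $\rho$. The function $f$ is bounded on $L_\alpha(\rho)$, and $|f|\ls\rho^\alpha$ on the rest of $V(\rho)$. Hence
\[ \int_{V(\rho)}|f|^\gamma\,\dd m~=~\bigO\big(\rho^q+\rho^{q'+\alpha\gamma}\big). \]
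For every admissible $\gamma$, Proposition \ref{prop:lower} gives $\alpha^*\gs\min\{q/\gamma,\,q'/\gamma+\alpha\}$ almost surely; this is trivial if the minimum is $0$. Letting $\gamma$ tend to $\beta$ along a sequence of admissible numbers completes the proof of Theorem \ref{theo:main}.\qed

\subsection{An application}

Proposition \ref{prop:lower} can give more than the lower bound of Theorem \ref{theo:main}. We illustrate this with the last example of \cite{HH}, where the two bounds do not meet in general.

\begin{ex}[Two powers on $\R_+$]
Let $\T=\R_+$, indexed by the segments $[0,t]$, with Lebesgue measure $m$ and the usual distance. Assume $\beta>0$ and take $A=\{0\}$, so that $r(s)=s$. Let $q\gs1$ and let $E$ be a Borel set such that $\rho^{-q}m(E\cap[0,\rho])$ stays between two positive constants for small $\rho$. For $0\ls\alpha<\alpha'$, put $f(s)=s^\alpha$ on $E$ and $f(s)=s^{\alpha'}$ elsewhere.

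For every $\delta>0$, the pairs $(\alpha+\delta,q)$ and $(\alpha'+\delta,1)$ belong to $\overline R$. On the other hand,
\[ \int_0^\rho|f|^\gamma\,\dd m=\bigO\big(\rho^{q+\alpha\gamma}+\rho^{1+\alpha'\gamma}\big). \]
The upper bound of Theorem \ref{theo:main} and Proposition \ref{prop:lower}, with $\delta\to0$ and $\gamma\to\beta$, give
\[ \alpha_Y(0)~=~\min\Big\{\frac q\beta+\alpha,\ \frac1\beta+\alpha'\Big\}\quad\text{a.s.} \]
So the upper bound found in \cite{HH} for this example is the true value.
\end{ex}

\end{document}
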